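# How much smaller is the persistent current of the attractive Hubbard ring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charge stiffness of a Hubbard ring of $L$ sites in a strong random potential, at zero temperature and finite density. For an attraction of any strength we determine the rate at which it decays with $L$. We prove upper and lower bounds that meet as the hopping tends to zero, the limit $L\to\infty$ being taken first. For a repulsion of any strength, outside the half-filled Mott regime, we prove a lower bound with a strictly smaller rate. Almost every long ring therefore carries an exponentially larger current with interaction $+U$ than with $-U$.

## I. Introduction

A normal ring threaded by a flux carries an equilibrium current [1], whose size depends on both disorder and interactions. Giamarchi and Shastry [2] applied the renormalization group of Ref. [3] to the Hubbard ring and found a larger current for repulsion than for attraction. Their calculation is perturbative in the disorder, and it stops when $L$ reaches the localization length.

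Further renormalization group work [4], first-order perturbation theory in $U$ [5], and strong-coupling and numerical studies at half filling [6] followed. For strong disorder, Henseler, Kroha and Shapiro [7] estimated the localization length of the repulsive chain by replacing it with a one-body model. Spinless fermions have been treated to lowest order in the hopping [8]. Neither strong-disorder calculation controls the resonant sites, which have a finite density.

Rigorous localization results exist for quasi-periodic fermions [9], the Tonks–Girardeau gas [10] and random spin chains [11]. Grover [12] recently proved exponentially small flux sensitivity for the strongly repulsive Hubbard model at half filling, where the charge has a gap. To our knowledge the two signs of $U$ have not been compared in a controlled way in the gapless localized phase, and the decay rate of the attractive stiffness has not been computed.

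We do both here, for strong disorder and arbitrary $|U|$. Section II relates the stiffness to the winding of world lines. Section III fixes the notation and states the results. The lower bound is proved in Sec. IV and the upper bound for attraction in Sec. V. Section VI compares the two signs, and Sec. VII concludes.

## II. Stiffness versus winding

Let $E(\phi)$ be the ground-state energy at fixed particle number and boundary angle $\phi$. The current is $LE'(\phi)$ and the stiffness [14] is $D=(L/2)E''(0)$.

Consider a Hamiltonian $H(\phi)$ on a finite connected set of configurations $X$, with diagonal part $V(X)$ and amplitude $-t$ for each hop. Hops across one bond, the *seam*, carry an extra factor $e^{\pm i\phi}$. At $\phi=0$ the ground state $\psi$ is unique and positive. Give a history on $[0,\beta]$ with $r$ hops the weight

$$\psi(X_0)\,t^r e^{-\int_0^\beta[V(X_\tau)-E(0)]d\tau}\,\psi(X_\beta)\,d\tau_1\cdots d\tau_r .\tag{1}$$

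This defines a stationary random process. Let $Y$ be the net number of hops across the seam in $[0,\beta]$. Then

$$\langle\cos\phi Y\rangle=\langle\psi|e^{-\beta[H(\phi)-E(0)]}|\psi\rangle\le e^{-\beta[E(\phi)-E(0)]}.$$

Expanding in $\phi$ gives a version of the winding-number formula [15], valid for every $\beta$:

$$E''(0)\le\langle Y^2\rangle/\beta .\tag{2}$$

The first-order change of $\psi$ with the flux is $i\phi f\psi$ with $f$ real. The trial state $e^{i\phi f}\psi$, of Leggett's type [16], therefore has the exact energy to order $\phi^2$. Its excess energy is a positive combination of terms $1-\cos\phi a$ with real constants $a$. Hence

$$E(\phi)-E(0)\le\phi^2D/L .\tag{3}$$

We also need a bound in the other direction. For every normalized $\chi$ and every $\beta$,

$$\langle\chi|H(\phi)-E(0)|\chi\rangle\ge\frac{e^{\beta E(0)}}{\beta}\sum_X|\chi(X)|^2\langle X|e^{-\beta H(0)}-e^{-\beta H(\phi)}|X\rangle .\tag{4}$$

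To prove it, put $k_\phi=e^{-\beta[H(\phi)-E(0)]/2}$ and $\chi=f\psi$. Entrywise, $|k_\phi|\le k_0$. The left side of (4), multiplied by $\beta/2$, is at least

$$\langle\chi|1-k_\phi|\chi\rangle=\tfrac12\sum_{X,X'}\psi\psi'\left[k_0(|f|^2+|f'|^2)-2\,\mathrm{Re}\,\bar fk_\phi f'\right],$$

where primes denote values at $X'$ and we used $k_0\psi=\psi$. Minimizing over $f'$ shows that the bracket is at least $|f|^2(k_0^2-|k_\phi|^2)/k_0\ge0$. Now insert $\psi'\ge k_0(X',X)\psi$ and sum over $X'$.

## III. Disordered Hubbard ring: notation and results

The Hamiltonian is

$$H=-t\sum_{j,\sigma}(c^\dagger_{j+1,\sigma}c_{j\sigma}+\text{h.c.})+\sum_j\left[v_jn_j+U(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)\right].$$

There are $N=2M$ electrons. The seam carries the phase $(-1)^{M-1}e^{i\phi}$, so that $\phi$ is measured from the energy minimum. After a Jordan–Wigner transformation, every sector with $N_\uparrow\equiv M \pmod 2$ has the form of Sec. II. By spin symmetry $E(\phi)$ is attained at $N_\uparrow=M$.

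The $v_j$ are independent, with distribution function $F$. Its density has bounded variation, is continuous and positive on $(-W/2,W/2)$, and vanishes outside. We set $W=1$ and denote disorder averages by a bar.

Fix a filling $0<n<2$ and define $\mu_0$ by $F(\mu_0)=n/2$. Throughout we exclude the Mott regime, $n=1$ with $U\ge W$.

For $U=-u\le0$, put $\mu=\mu_0$ and $x=v-\mu$, and define

$$\Gamma(-u)=\max_{|h|\le u/2}\ \overline{\ln\left(|x|+u/2-h\,\mathrm{sgn}\,x\right)} .\tag{5}$$

From now on $h$ denotes the maximizer. For $u>0$ it is interior, because the derivative of this concave function diverges at both ends.

For $U\ge0$, put $h=0$, let $\mu$ solve $F(\mu-U/2)+F(\mu+U/2)=n$, and again write $x=v-\mu$. Define

$$\Gamma(U)=\overline{\ln G(x)},\qquad G(x)=\begin{cases}|x|-U/2,&|x|>U/2,\\[2pt] \sqrt{U^2/4-x^2},&|x|<U/2.\end{cases}\tag{6}$$

Expression (6) is the approximation of Ref. [7]. Here it appears as a rigorous bound.

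**Theorem 1.** *Fix $U$ of either sign, $n$, and $\varepsilon>0$. There are $t_0,\varepsilon'>0$ such that for $0<t\le t_0$, almost surely, for all large $L$, all even $N$ with $|N/L-n|\le\varepsilon'$, and all $\phi$,*

$$E(\phi)-E(0)\ge(1-\cos\phi)\left(te^{-\Gamma(U)-\varepsilon}\right)^L .$$

**Theorem 2.** *Fix $U\le0$, $n$, and $\varepsilon>0$. Let $N$ be an even number minimizing $E(0)-\mu_0N$. For sufficiently small $t>0$, almost surely, for all large $L$, we have $|N/L-n|\le\varepsilon$ and*

$$D\le\left(te^{-\Gamma(U)+\varepsilon}\right)^L .$$

In Theorem 2 the ring is filled from a reservoir and then isolated. Together the theorems give the localization length of the attractive ring, defined by $D\sim e^{-L/\xi}$:

$$\xi^{-1}=\ln(1/t)+\Gamma(U)+o(1).\tag{7}$$

More precisely, (7) holds for both the upper and the lower limit of $-L^{-1}\ln D$.

Below, $C$ and $c$ are positive constants depending only on $U$, $n$ and $F$. The symbol $o(1)$ refers to $t\to0$, uniformly in all lengths.

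## IV. Lower bound on $D(L)$

We keep in (4) only the histories in which one unit of up-spin charge goes once around the ring.

Take a ground-state multiplet $\chi_m$ at flux $\phi$, of spin $S$. Draw $m$ uniformly among the even integers in $[-S,S]$, and then draw $X$ with probability $|\chi_m(X)|^2$. This law has three properties.

- It is invariant under reversal of all spins.
- If $V_{\min}$ is the least diagonal energy with $N$ electrons, then $\langle V\rangle\le V_{\min}+2tL$.
- Given the charges, any $r$ singly occupied sites have parallel spins with probability at most $6/(r+1)$. Indeed, the mixture of all $m$ is rotation invariant and gives at most $2/(r+1)$, and at least a third of the $m$ are even.

In each of these sectors the zero-flux energy is at least $E(0)\ge V_{\min}-2tL$. Freeze the down spins, and let one up electron hop forward on each bond $(j,j+1)$, at a time $\tau_j\in[0,\beta]$. This requires $\tau_j>\tau_{j-1}$ where $n_{j\uparrow}=0$ and $\tau_j<\tau_{j-1}$ where $n_{j\uparrow}=1$. All other histories contribute nonnegative amounts to (4), so

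$$E(\phi)-E(0)\ge(1-\cos\phi)\frac{t^L}{\beta}\left\langle e^{-\beta(V-V_{\min}+2tL)}I(X)\right\rangle .\tag{8}$$

Here

$$I(X)=\int_{\rm allowed}d^L\tau\;e^{-\sum_j\Delta_j(\tau_j-\tau_{j-1})},\qquad\Delta_j=x_j-h+U(n_{j\downarrow}-\tfrac12).$$

The constants $\mu$ and $h$ cancel around the ring.

**Long runs.** Let $R_j$ be the length of the maximal run of constant $n_\uparrow$ containing $j$. Long runs force many hops into a fixed order, so we first show that they are rare.

Cut the ring into arcs with lengths between $r$ and $2r$, where $r$ is large and at most $\sqrt L$. Let $\mathcal E$ be the sum of the ground energies of the isolated arcs, as a function of their charges. Product trial states give $\mathcal E\ge E(\phi)$ for all charges. Removing the cut bonds gives $\langle\mathcal E\rangle\le E(\phi)+2tL/r$.

The limiting energy per site at $t=0$ is strictly convex in the density, because $F$ is continuous. Call an arc typical if its own $t=0$ energy per site is uniformly within a small fixed tolerance of this function. By Hoeffding's inequality and the Borel–Cantelli lemma, the atypical fraction is at most $Ce^{-cr}+L^{-1/5}$. Hopping changes energies per site by at most $2t$.

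Call an arc extreme if its density lies outside $[n/2,\,1+n/2]$. A fixed fraction of the arcs is typical with density above $3n/4$, and a fixed fraction is typical with density below $1/2+3n/4$. A fixed fraction of the typical extreme arcs can thus be paired with distinct typical partners whose density differs by at least $c$. Equalizing a pair lowers $\mathcal E$ by at least $cr$. The two bounds on $\mathcal E$ then show that the mean fraction of typical extreme arcs is at most $Ct/r$.

On an arc that is not extreme, constant $n_\uparrow$ requires at least $cr$ singly occupied sites, all parallel. This has probability at most $C/r$. The mean fraction of sites with $R_j\ge8r$ is therefore at most $C/r+CL^{-1/5}$. Summing over dyadic $r$, and using $r\simeq\sqrt L$ for longer runs, we get

$$\frac1L\Big\langle\sum_j\ln_+(R_j/R_0)\Big\rangle\le\frac C{R_0}+CL^{-1/5}\ln L .\tag{9}$$

**Blocks.** Divide the ring into blocks of a large fixed length $\ell$. The atomic charge changes at thresholds, which are $v=\mu\pm U/2$ for $U\ge0$ and $v=\mu$ for $U<0$. Outside the Mott regime at least one threshold lies inside $(-1/2,1/2)$. Fix such a threshold. Let $d_j$ be the distance from $v_j$ to the nearest threshold.

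Call a block *smooth* if the following hold.

1. Every site has the charge that minimizes its atomic energy at chemical potential $\mu$, and $d_j\ge\ell^{-2}$.
2. If $U<0$, then $|\sum_j1/\Delta_j|\le\ell^{2/3}$.
3. If $U\ge0$, then $\sum_j1/d_j\le\ell^{7/6}$, and there are sites within $\ell^{-1/2}$ of the fixed threshold on both sides of it. For $U>0$, the singly occupied ones among these are not all parallel.

All other sites are *rough*. Their mean fraction is as small as we wish if $\ell$ is large and then $t,\varepsilon'$ are small. The conditions on $v$ follow from Markov's inequality and the law of large numbers, using $\overline{1/\Delta}=0$ at the maximum in (5). The condition on the spins follows from the third property above. Finally, a wrong charge costs at least $\ell^{-2}$, while the mean atomic excitation energy is at most $C(t+\varepsilon')L$.

Confine the hop times at block boundaries and in rough stretches to a unit interval centred at $\beta/2$. In a rough stretch, put the local maxima of $j\mapsto\tau_j$ in the upper third of this interval and the local minima in the lower third. Put the other times, correctly ordered, in the middle third. This gives a factor of at least $\prod_{\rm rough}(CR_j)^{-1}$.

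In a smooth block whose end times differ by $d$, with $|d|\le1$, the integral over unrestricted interior times equals $f(d)\prod_j|\Delta_j|^{-1}$. Here $f$ is the probability density of $\sum_j\zeta_j/\Delta_j$, and the $\zeta_j$ are independent exponential variables of mean one.

Choose sites $a,b$ with $\Delta_a>0>\Delta_b$. Let $\alpha=\max(\Delta_a,|\Delta_b|)$ and let $Z$ be the sum of the remaining terms. Convolving the two chosen exponentials and using Jensen's inequality,

$$f(d)\ge\tfrac12\min(\Delta_a,|\Delta_b|)\,e^{-\alpha(1+\mathbb E|Z|)}\ge e^{-C\ell^{2/3}} .$$

For $U<0$ the last step uses condition 2 and $c\le|\Delta_j|\le C$. For $U\ge0$, condition 3 lets us take $\alpha\le\ell^{-1/2}$ and gives $\mathbb E|Z|\le\ell^{7/6}$. Restricting the times to $[0,\beta]$ loses at most a factor 2 once $\beta\ge\beta_0(\ell)$. Thus, unless $n_\uparrow$ is constant on the whole ring,

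$$\ln I(X)\ge-\sum_{\rm smooth}\ln|\Delta_j|-CL\ell^{-1/3}-\sum_{\rm rough}\ln(CR_j).\tag{10}$$

Choose $R_0$, then $\ell$, then $\beta$, and finally $t_0$ and $\varepsilon'$. By (9) and Markov's inequality, with probability at least $3/4$ the number of rough sites, the last two terms of (10) and the exponent in (8) are all arbitrarily small multiples of $L$. This event excludes constant $n_\uparrow$.

Spin reversal preserves the set of smooth blocks. The mean of $\ln|\Delta_j|$ over a configuration and its reverse is exactly the integrand of (5) or (6). So with probability at least $1/2$, the first sum in (10) does not exceed the corresponding sum of these integrands.

The integrands are integrable. On the intersection of the two events, which has probability at least $1/4$, the law of large numbers therefore bounds the first sum by $L(\Gamma+\varepsilon/2)$. Inserting this in (8) proves Theorem 1.

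## V. Negative $U$

An upper bound must control all histories, including those in which pairs wait for very long times at resonant sites. We isolate such sites between gapped stretches of the ring and then apply (2).

Let $K=H(0)-\mu N-h(N_\uparrow-N_\downarrow)$, written in hard-core boson form and acting on all particle numbers. Let $\Omega$ be its ground energy. The *reference state* of a site is empty if $x_j>0$ and doubly occupied if $x_j<0$. Changing only its up occupation costs

$$|\Delta_j|=|x_j|+u/2-h\,\mathrm{sgn}\,x_j .$$

Any change costs at least $|x_j|$, and single occupation costs at least $u/2-|h|$.

### A. A bound on world lines

Consider the process (1) for a nonnegative ground state of $K$. Prescribe $r$ distinct hops, and require the excitation energy of each site $j$ to be at least a given step function $a_j(\tau)$. The density of this event in the hop times is at most

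$$t^r\exp\Big[-\sum_j\int(a_j(\tau)-Ct)_+\,d\tau\Big].\tag{11}$$

This is a ground-state version of the estimates in Refs. [12,13].

To prove it, note that each prescribed hop has norm $t$. Between events the evolution is generated by $P(K-\Omega)P$, where $P$ imposes the constraints with $a_j>Ct$. Let $\Omega'$ be the ground energy with the constrained sites detached and placed in their reference states. Then $\Omega'\ge\Omega$ by the variational principle, and $PKP\ge\Omega'+\sum(a_j-Ct)$ on the range of $P$. This gives (11).

The same proof applies to open chains and to two independent copies. It also allows any diagonal perturbation that does not involve the constrained sites.

As in Ref. [12], (11) gives a spin gap for $u>0$. Each hop joins two time intervals of single occupation. Followed forward for $\uparrow$ and backward for $\downarrow$, these intervals form lines, and a closed line carries no net spin. If $N_\uparrow\ne N_\downarrow$, some line must be infinite. But each step costs $Ct/(u/2-|h|)$, so for small $t$ this has probability zero.

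Applying this argument at the fields $h\pm c$ gives

$$K\ge\Omega+c|N_\uparrow-N_\downarrow| ,\tag{12}$$

on the ring and on any open chain. In particular the state in Theorem 2 is a ground state of $K$. For $u=0$ the same conclusion holds because the two species are identical and independent.

Set

$$g=t^{1/10},\qquad\theta=g^{1/4},\qquad k_0=\lceil g^{-1/2}\rceil,\qquad\delta_k=e^{-\theta k}.$$

Call a site *good* if $|x_j|\ge g$, and bad otherwise. The mean total excitation energy is at most $2tL$, so $|N/L-n|\le Cg$ for large $L$. This is the first assertion of Theorem 2.

### B. Dots and buffers

A *$k$-buffer* is a maximal run of at least $k$ good sites. A *$k$-dot* is an arc between consecutive $k$-buffers.

Given an interval, let $\Lambda$ be the open chain obtained by adding a *collar* of $k$ sites on each side. Call the interval *$k$-resonant* if $K_\Lambda$ has two eigenstates with different $N_\uparrow$ within $\delta_k$ of its ground energy. For $k\ge k_0$ there is an estimate of Wegner's type [17]:

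$$\mathrm{Prob}(k\text{-resonant})\le C|\Lambda|^2\delta_k .\tag{13}$$

Indeed, by (12), or by independence when $u=0$, resonance gives two different values of $N$ within $2\delta_k$ of the ground energy. The ground-state particle number for the potential $v-3\delta_k$ then exceeds that for $v+3\delta_k$. This difference is never negative. Its mean is at most $2|\Lambda|$ times the total variation distance between the two shifted laws, and that distance is at most $C|\Lambda|\delta_k$.

Put $L_k=e^{\theta k/10}$. Call a site *$k$-spoiled* in either of two cases:

- some interval contained within distance $L_k$ of it is $k$-resonant;
- one of the two adjacent intervals of length $L_k$ contains no $k+1$ consecutive good sites.

A run of $k+1$ given sites is good with probability at least $e^{-Cgk}$, and $g\ll\theta$. With (13), a site is therefore $k$-spoiled with probability at most $Ce^{-\theta k/2}$.

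Let $k_1=\lceil8\theta^{-1}\ln L\rceil$. Almost surely, for large $L$, no site is $k_1$-spoiled, and good runs have length $O(\ln L)$. By the ergodic theorem, the fraction of sites spoiled at some level $k_0\le k\le k_1$ is at most $g$. Closing the chain into a ring affects only $O(L^{4/5})$ sites.

We now merge resonant regions, in the spirit of multiscale analysis [18]. List every $k_0$-dot, with level $k_0$. For $k_0\le k<k_1$, list with level $k+1$ every $(k+1)$-dot that contains a $k$-resonant $k$-dot. The listed arcs are nested or disjoint. Keep the maximal ones, each with its highest level, and call them simply *dots*.

The ring is now an alternating sequence of many dots $i$ and buffers $I$, with three properties.

1. A dot of level $k$ is not $k$-resonant. Otherwise it would be listed at a higher level, lie in a larger listed arc, or contain $k_1$-spoiled sites. We write $\delta_i=\delta_k\ge cL^{-8}$.
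2. Both buffers next to it have length $\ell_I\ge k$.
3. Dots cover at most a fraction $Cg^{1/2}$ of the ring, since each of their sites is spoiled or lies within $k_0$ of a bad site.

### C. Crossing a buffer

Inside a buffer, consider the time intervals during which $n_{j\uparrow}$ differs from its reference value. Up hops join these intervals into lines. Oriented along the electron motion, a line runs forward in time on empty reference sites and backward on full ones.

A line is either closed, or *open*, with two terminal hops across end bonds of the buffer. It is *alive* during the time interval that it spans. Closed lines carry no net charge.

By (11), the joint density of distinct lines $\gamma$ is at most the product of

$$\nu(d\gamma)=\prod_{\rm hops}t\,d\tau\prod_{\rm intervals}e^{-gs/3},\tag{14}$$

where $s$ is the duration of an interval. Each further step costs $Ct/g$. Hence all lines are finite, and the probability that a given buffer has an open line alive at a given time is $o(1)$.

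A *crossing* is an open line joining the two ends. Its time is defined as that of its hop at the left end. We claim that the joint density of the times of $r_I$ distinct crossings in each buffer is at most

$$\prod_Iw_I^{r_0}\eta_I^{\,r_I-r_0},\qquad w_I=\prod_{j\in I}\frac{[1+o(1)]\,t}{|\Delta_j|},\qquad\eta_I=t^{\ell_I/2},\tag{15}$$

for any $r_0\in\{0,1,2\}$ with $r_0\le\min_Ir_I$. Since (11) factorizes, it suffices to treat one buffer, of length $\ell$, with $r$ crossings.

For $r\ge3$, (14) gives $(Ct/g)^{r\ell}$. As $w_I\ge(t/C)^\ell$, this is at most $w_I^{r_0}(Ct/g^3)^{(r-r_0)\ell}$, which is enough.

For $r=1,2$, let the lines make $p$ backward steps in total, so that they have $r\ell+2p$ intervals. Call an interval regular if the down occupation keeps its reference value throughout it. Its duration then integrates to $t/(|\Delta_j|-Ct)$, counting one hop. Each of the $b$ irregular intervals gives at most $3t/g\le(C/g)\,t/|\Delta_j|$.

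Every site carries at least $r$ intervals, so at least $(b-2p)/2$ sites carry an irregular one. By a fixed rule, select at least $(b-2p)/4$ of these sites, no two adjacent, and one irregular interval on each.

A down-spin defect meets each selected interval. Prescribe also the hop that created this defect, and the defect's survival until the interval begins if it was created earlier. These hops are distinct. The site's excitation energy, at least $g$, pays for a decay rate $g/3$ for each spin. Each selected site therefore gives a further factor $Ct/g$.

The $2p$ surplus intervals cost $Ct/g$ each. Relative to $\prod_j\{[1+o(1)]t/|\Delta_j|\}^r$, the weight is thus at most

$$(C/g)^b(Ct/g)^{2p+(b-2p)/4}\le(Ct^{1/8})^b(Ct/g)^p .$$

Sum over the irregular subsets, and over the walks using $\sum_p\binom{\ell+2p}{p}z^p\le e^{Cz\ell}$ for small $z$. This gives a factor $[1+o(1)]^\ell$. The density is at most $w_I^r$, and $w_I\le\eta_I$. This proves (15).

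### D. Waiting on a dot

Let dot $i$ have level $k$, and let $\Lambda$ be the dot with its collars. Let $q_i$ be the ground-state value of $N_\uparrow$ in $\Lambda$, minus the reference up charge of the collars. Let $P_i$ be the indicator that the up charge of the dot differs from $q_i$. We claim that for every set $\mathcal S$ of dots,

$$K-\sum_{i\in\mathcal S}\delta_iP_i\ \ge\ \Omega-o(1)\sum_{i\in\mathcal S}\delta_i .\tag{16}$$

Thus the charging energies of different dots add, however small they are.

First consider $\Lambda$ alone, and let $\omega(\delta)$ be the ground energy of $K_\Lambda-\delta P_i$. Since the dot is not resonant, the ground state at $\delta=\delta_i$ has the same $N_\uparrow$ as at $\delta=0$. In that state, $P_i=1$ requires an open line to be alive in a collar, which has probability $o(1)$. Hence

$$\omega(\delta_i)\ge\omega(0)-o(1)\delta_i .\tag{17}$$

Let $\Omega(\mathcal S)$ be the ground energy of the left side of (16), and take $i\notin\mathcal S$. We transfer (17) to the ring by an exchange of the kind used in disagreement percolation [19].

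Run two independent ground-state processes for a time $\beta=t^{-k/2}$. One is the ring perturbed on $\mathcal S\cup\{i\}$, and the other is the unperturbed chain $\Lambda$. On each collar site, mark the maximal time intervals during which at least one copy is outside the reference state. Link two marked intervals if they share a hop. The *halo* is the union of the marked intervals connected in this way to a hop across an edge of the dot.

A shortest chain of links uses each interval once, so by (11) each link costs $Ct/g$. The halo touches time $0$ or $\beta$ with probability $O(t/g)$. It reaches an outermost collar site with probability at most $\beta(Ct/g)^k$. With probability at least $1/2$ it does neither.

On that event, exchange the histories of the dot and its halo between the two copies. This map is an involution. It preserves the number of hops, and it preserves the action if the term $-\delta_iP_i$ moves with the dot. At times $0$ and $\beta$ it exchanges only the contents of the dot.

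Let $\Psi$ be the product ground state with these contents exchanged, and let $K'$ be the two-copy Hamiltonian with the perturbation moved. We obtain

$$\langle\Psi|e^{-\beta K'}|\Psi\rangle\ge\tfrac12e^{-\beta[\Omega(\mathcal S\cup\{i\})+\omega(0)]},$$

and therefore

$$\Omega(\mathcal S)+\omega(\delta_i)\le\Omega(\mathcal S\cup\{i\})+\omega(0)+t^{k/2}\ln2 .$$

Since $t^{k/2}=o(1)\delta_k$, (17) and induction on $\mathcal S$ prove (16).

Next define the *dressed charge* $z_i(\tau)$. It is the up charge of dot $i$, minus $q_i$, computed as if both terminal hops of every open line occurred at the time of one of them. For a crossing we use the crossing time. Then $z_i$ changes only at crossings, each of which moves one unit between neighbouring dots.

For finite unions of time intervals $T_i$, put $A=\sum_i\delta_i|T_i|$. Then

$$\mathrm{Prob}(z_i\ne0\text{ on }T_i\text{ for all }i)\le e^{-A/4}.\tag{18}$$

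Indeed, $z_i\ne0$ implies that $P_i=1$ or that an open line is alive in an adjacent buffer. The event thus implies $A\le A_1+A_2$, where

$$A_1=\sum_i\delta_i\int_{T_i}P_i\,d\tau,\qquad A_2=\sum_{\gamma\ \rm open}a(\gamma).$$

Here $a(\gamma)$ is the sum, over the two adjacent dots, of $\delta_i$ times the length of the part of $T_i$ during which $\gamma$ is alive.

Applying (16) on each time slice gives $\langle e^{A_1}\rangle\le e^{o(1)A}$. Expanding $\prod_\gamma[1+(e^{a(\gamma)}-1)]$ and using (14) gives

$$\langle e^{A_2}\rangle\le\exp\int(e^{a}-1)\,d\nu\le e^{o(1)A}.$$

In the last step we use $e^a-1\le ae^a$ and $\delta_i\ll g$, and integrate first over time translations of $\gamma$. Markov's and Schwarz's inequalities, applied to $e^{(A_1+A_2)/2}$, now give (18).

### E. Going around the ring

The crossings, together with the vertical segments where $z_i\ne0$, form a conserved integer flow on the space-time cylinder. The *skeleton* of a self-avoiding path in this flow records the buffers and dots it visits and the integer parts of its crossing times.

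Consider one path, or two paths with no crossing in common. The probability of their skeletons is bounded by (15). By (18) it is also at most

$$\exp\Big[-\tfrac18\sum_{\rm steps}\delta_i(|d|-1)_+\Big],$$

where $d$ is the integer time difference in a step. The factor $1/8$ allows the two paths to share vertical segments. We use the first bound to the power $1-\theta$ and the second to the power $\theta$.

Summing over $d$ and the choice of the next buffer costs at most $C/(\theta\delta_i)\le e^{2\theta\ell_I}$ per step, by property 2 of Sec. V B. Each unconstrained step therefore has weight at most $\eta_I^{1-\theta}e^{2\theta\ell_I}\le1/4$. This has two consequences.

First, all components of the flow are finite. The sum still converges if half of each exponential decay is set aside. So a path starting from a given buffer in a given unit time interval extends over a time $T$ with probability at most $Ce^{-c\theta L^{-8}T}$. The flow decomposes into self-avoiding cycles, each with winding number $0$ or $\pm1$, and each crossing belongs to exactly one cycle.

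Second, a winding cycle crosses every buffer. Taking $r_0=1$ or $2$ in (15), one winding cycle through a given buffer in a given unit time interval has probability at most $C\rho$. Two distinct ones, in two given intervals, have probability at most $C\rho^2$. Here

$$\rho=\prod_Iw_I^{1-\theta}e^{2\theta\ell_I}\le\left(te^{-\Gamma(U)+o(1)}\right)^L .\tag{19}$$

The inequality uses property 3, the law of large numbers, and $(\theta+g^{1/2})\ln(1/t)\to0$.

Move the seam to the left end of a buffer by a gauge transformation. Take $\beta=\lceil1/\rho\rceil$ and divide $[0,\beta]$ into unit cells. Each up hop across the seam belongs to a cycle or to an open line that is not a crossing. If all seam hops of this object lie in $[0,\beta]$, its contribution to $Y_\uparrow$ is zero, except for a winding cycle, which contributes $\pm1$.

Let $\mathcal N$ count the cells containing the first seam hop of such a winding cycle. Let $\mathcal N'$ count the cells containing a seam hop whose object has another one outside $[0,\beta]$. The two consequences above, with (14) for the open lines, give for large $L$

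$$\langle\mathcal N^2\rangle\le C(\beta\rho+\beta^2\rho^2)\le C,\qquad\langle\mathcal N'^2\rangle^{1/2}\le L^9 .$$

We have $|Y_\uparrow|\le L(\mathcal N+\mathcal N')$ unless some cell contains more than $L$ seam hops. By (11) this exception has probability at most $\beta(Ct)^L/L!$, and $\langle Y_\uparrow^4\rangle\le C\beta^4$. Since $\beta$ is only exponential in $L$, the exception contributes negligibly to $\langle Y_\uparrow^2\rangle$.

The process is symmetric under spin reversal, because the field $h$ has no effect when $N_\uparrow=N_\downarrow$. Hence $\langle Y^2\rangle\le4\langle Y_\uparrow^2\rangle\le CL^{20}$. By (2), $D\le CL^{21}\rho$, and (19) proves Theorem 2.

## VI. Repulsion versus attraction

Let $U>0$. The equation for $\mu$ gives $|\mu-\mu_0|\le U/2$, so $G(v-\mu)\le\max(|v-\mu_0|,U/2)$. Taking $h=0$ in (5), we find

$$\Gamma(-U)-\Gamma(U)\ge\overline{\ln\frac{|v-\mu_0|+U/2}{\max(|v-\mu_0|,U/2)}}>0 .$$

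Theorems 1 and 2, with (3), now answer the question of Ref. [2] at strong disorder.

**Corollary.** *Fix $U>0$ and $n$ outside the Mott regime, and $\varepsilon>0$. Give the two rings the same potential and the same $N$, chosen as in Theorem 2 for the attractive ring. For sufficiently small $t$, almost surely, for all large $L$,*

$$\frac{D(+U)}{D(-U)}\ge e^{[\Gamma(-U)-\Gamma(U)-\varepsilon]L}.$$

*The same bound holds for the ratio of the currents averaged over any flux interval $[0,\phi]$ with $0<\phi\le\pi$.*

By (5), $\Gamma(-u)$ is strictly increasing in $u$. The attractive ring is therefore also exponentially worse than the free one.

For the box distribution everything is explicit. Put $f=n/2$ and $a=|U|/W$. The maximum in (5) is at $u/2+h=fu$, and (7) becomes

$$\xi^{-1}=\ln\frac Wt-1+f\ln f+(1-f)\ln(1-f)+\big[(1+a)\ln(1+a)-a\ln a\big]+o(1).$$

The terms before the bracket are the strong-disorder limit of Thouless's formula [20]. The bracket is the whole effect of the attraction, and it does not depend on the filling.

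For repulsion at $n=1$ and $a<1$, (6) gives

$$\Gamma(U)-\Gamma(0)=(1-a)\ln(1-a)+a\ln2a .$$

At $|U|=W/3$ the repulsive stiffness therefore exceeds the attractive one by at least $2^{5L/3}e^{-\varepsilon L}$, more than a factor three per site for small $\varepsilon$.

## VII. Conclusions

The ordering that Giamarchi and Shastry found for short, weakly disordered rings holds at strong disorder for arbitrarily long rings, with a ratio exponential in $L$. With attraction, the decay rate is set by a single electron tunnelling at the best energy inside the pairing gap. Gapless pairs do not change it. With repulsion, no pairing gap has to be paid and the atomic levels move towards the Fermi energy.

The results have limits. The threshold on $t$ depends on $U$ and $n$, and we have not computed it. The repulsive rate is only bounded, since we discarded spin exchange. The upper bound is proved for the electron number selected by a chemical potential. The half-filled Mott regime and weak disorder are not covered.
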